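# Massive characters in 3D Regge gravity for any twist and any cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop partition function of three-dimensional Regge gravity with massive point particles for any cosmological constant, topology, triangulation and boundary geometry, assuming only that the saddle is nondegenerate. The square of the one-loop determinant is a Reidemeister torsion divided by the Jacobian of the boundary edge lengths. On the solid torus we evaluate it in closed form for every real twist angle, and we then take convergent continuum limits. In flat space the limit is a massive BMS$_3$ character regulated by the boundary geometry itself. In anti-de Sitter space, one intrinsic counterterm leaves exactly the massive and vacuum Virasoro characters, including the one-loop shift of the central charge by 13.

## 1 Introduction

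Can a path integral over finitely many edge lengths recover the spectrum of a gravitating particle? In three dimensions this spectrum is encoded in a character of the asymptotic symmetry group. For flat space [1] and for AdS$_3$, the massive characters are

$$
\chi_{\rm BMS}\propto e^{-\beta m}\prod_{k\ge1}\frac1{|1-e^{ik\gamma}|^2},\qquad
|\chi_{\rm Vir}|^2=|q|^{2h-c/12}\prod_{k\ge1}\frac1{|1-q^k|^2}. \tag{1}
$$

Here $\beta$ is the inverse temperature, $\gamma$ is the twist angle and $q=e^{2\pi i\tau}$. The vacuum products start at $k=2$. For real $\gamma$ the first product is formal and needs a regulator.

In the continuum, these characters have been obtained from one-loop determinants [2–4] and from path integrals on coadjoint orbits [5–8]. In AdS$_3$ of radius $\ell$, the central charge $c_0=3\ell/2G\hbar$ is shifted by 13 at one loop [3, 5].

The discrete approach to this problem began with Bonzom and Dittrich [9], who found the vacuum BMS$_3$ product in flat Regge gravity with a finite boundary. Related results followed for continuum metric gravity [10] and for the Ponzano–Regge model [11, 12]. Amith and Castro [13] added a point particle and showed that it restores the factor $k=1$. They left the extension to $\Lambda\ne0$ open. The exact triangulations of AdS$_3$ gravity in [14] address a different question, since there the descendants are stripped off.

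The computation in [13] uses one triangulation, made of right prisms. With $N_A$ prisms around the axis, it closes only if $\gamma=2\pi N_\gamma/N_A$ for an integer $N_\gamma$. The truncated character is then

$$
\prod_{k=1}^{N_A-1}\frac1{|1-e^{ik\gamma}|}=\begin{cases}1/N_A,&\gcd(N_\gamma,N_A)=1,\\ \infty,&\text{otherwise}\end{cases} \tag{2}
$$

(compare the treatment of rational twists in [11]). Each factor agrees with (1), but the product does not depend on the twist whenever it is finite. One may therefore ask whether the Regge partition function itself converges to a character.

We answer this question with three results.

1. Equation (14) gives the one-loop determinant for any $\Lambda$, any number of particles, any topology and any nondegenerate background.
2. Equation (23) evaluates it on a solid torus for any $\Lambda$ and any real twist. The determinant of [13] is a special case.
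3. Equations (30), (32) and (35) are convergent continuum limits for $\Lambda\le0$.

Our method has several precedents. Korepanov wrote the flat Regge Hessian as part of a complex and built invariants from its torsion, also with conical defects and with boundaries [15]. Taylor and Woodward treated closed spherical manifolds [16]. Christiansen, Hu and Lin computed the cohomology of the Regge complex of a flat domain [17]. Reidemeister torsion appears in the Ponzano–Regge model [18], and it has been related to Gram matrices of hyperideal and ideal tetrahedra [19, 20]. To our knowledge, the boundary formula (14) and the Regge limits derived from it are new. The characters (1) and the number 13 are not.

Section 2 derives the general formula and Section 3 applies it to the twisted torus. Section 4 takes the continuum limits, Section 5 compares them with continuum gravity, and Section 6 discusses what remains open.

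## 2 Partition function in the discrete

### 2.1 Regge action for point particles

Let $\mathcal M$ be a compact, connected, oriented three-manifold with nonempty boundary and a simplicial triangulation. The tetrahedra $\sigma$ are nondegenerate and have constant curvature $\Lambda$. We write

$$
\operatorname{sn}x=\frac{\sin\sqrt\Lambda x}{\sqrt\Lambda},\qquad \operatorname{cs}x=\cos\sqrt\Lambda x,\qquad s_e=\operatorname{sn}l_e ,
$$

where $l_e$ is the length of the edge $e$.

The worldlines form a union $W$ of disjoint simple closed edge paths in the interior. On a worldline of mass $M$ we set $\mu_e=1-4GM\in(0,1)$, and elsewhere $\mu_e=1$. A simplex is called *bulk* if it is not contained in $\partial\mathcal M$. It is called *ordinary* if, in addition, it is not contained in $W$.

The Regge action with curved tetrahedra [21], plus the mass times the length of each worldline, is

$$
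8\pi G\,S=-\sum_{e\ \rm bulk}l_e(2\pi\mu_e-\Theta_e)-\sum_{e\subset\partial\mathcal M}l_e(\pi-\Theta_e)-2\Lambda\sum_\sigma{\rm Vol}(\sigma). \tag{3}
$$

Here $\Theta_e$ is the sum of the dihedral angles at $e$. The boundary lengths are fixed. By the Schläfli identity, the equations of motion are $\Theta_e=2\pi\mu_e$.

A *background* is a solution whose geometry near each point of a worldline is that near the axis of

$$
ds^2=dr^2+\operatorname{cs}^2r\,dt^2+\operatorname{sn}^2r\,d\varphi^2,\qquad\varphi\sim\varphi+2\pi\mu. \tag{4}
$$

### 2.2 Linearized theory and measure

The Hessian of $8\pi GS$ is $\mathsf H_{ee'}=\partial\Theta_e/\partial l_{e'}$. Gauge transformations move an ordinary vertex in any direction and a worldline vertex along its worldline. Let $\Xi$ be the Euclidean space of these displacements, and let $\Gamma$ send a displacement to the induced change of lengths. The background is *nondegenerate* if the bulk Hessian has no null vectors outside $\Gamma\Xi$.

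For a tetrahedron, put $\mathcal V_\sigma=s_{01}s_{02}s_{03}|\det(u_1,u_2,u_3)|$, where $u_i$ are the unit tangents of the edges at vertex 0. This equals $6\,{\rm Vol}(\sigma)$ for $\Lambda=0$ and $|\det(\operatorname{cs}l_{ij})/\Lambda^3|^{1/2}$ otherwise, so it does not depend on the vertex. With $\ell_P=8\pi G\hbar$, the measure is

$$
\prod_\sigma\frac1{\sqrt{2\pi\mathcal V_\sigma}}\prod_{e\ \rm ordinary}\frac{s_e\,dl_e}{\sqrt{\ell_P}}\prod_{e\subset W}\frac{2\sin(\pi\mu_e)\,dl_e}{\sqrt{\ell_P}}\prod_{e\subset\partial\mathcal M}\frac{\sqrt{s_e}}{\ell_P^{1/4}}. \tag{5}
$$

We divide by $d^3x/(2\pi\ell_P^{3/2})$ for each ordinary vertex and by $dt/\sqrt{\ell_P}$ for each worldline vertex.

Away from $W$, this is the measure of [9, 22], with the curved weights of [16]. A worldline weight of this kind occurs in Korepanov's knot invariant [15]. Reference [13] keeps the weight $l_e$ on $W$, which multiplies the results below by $\prod_{e\subset W}l_e/(2\sin\pi\mu_e)$.

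As in [9], we rotate negative modes and discard the phase. The one-loop partition function is $Z=e^{-S/\hbar}D$, and Gaussian integration gives

$$
D^2=C_\partial^2\,\mathcal N\,\mathcal W\,\frac{\det\Gamma^t\Gamma}{|\det{}'\mathsf H|}, \tag{6}
$$

where the prime omits zero eigenvalues and

$$
\mathcal N=\prod_\sigma\mathcal V_\sigma^{-1}\prod_{e\ \rm ordinary}s_e^2\prod_{e\subset\partial\mathcal M}s_e,\qquad
\mathcal W=\prod_{e\subset W}4\sin^2\pi\mu_e,\qquad
C_\partial=\frac{(2\pi)^{(V_\partial-E_\partial)/4}}{\ell_P^{E_\partial/4}} .
$$

Here $V_\partial$ and $E_\partial$ count boundary vertices and edges. To obtain $C_\partial$, note that with $V$ bulk vertices, $E$ bulk edges and $n_3$ tetrahedra, the power of $2\pi$ in $D^2$ is $E-V-n_3$. By Euler's relation this equals $(V_\partial-E_\partial)/2$.

### 2.3 The Regge complex

The last ratio in (6) is a torsion. Let $C$ be a finite complex with volume elements on each $C^i$ and on each cohomology group $H^i$. Choose cocycles $h^i$ representing a unit-volume basis of $H^i$, and vectors $b^i\subset C^i$ such that $db^i$ is a basis of $dC^i$. Then

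$$
\operatorname{tor}C=\prod_i|\det(db^{i-1},h^i,b^i)|^{(-1)^{i+1}} .
$$

We use two standard facts [23]. First, the torsion of a cell complex with unimodular flat coefficients is invariant under subdivision and simple homotopy equivalence. Second, if $0\to C'\to C\to C''\to0$ is exact with compatible volume elements, then

$$
\operatorname{tor}C=\operatorname{tor}C'\,\operatorname{tor}C''\,\operatorname{tor}\mathcal H, \tag{7}
$$

where $\mathcal H$ is the long exact sequence, with $H^0(C')$ in degree zero.

Let $\Xi_\partial$ be the space of displacements of the boundary vertices. Extending $\Gamma$ and $\mathsf H$ to the boundary variables gives the complex

$$
\mathcal R:\qquad\Xi\oplus\Xi_\partial\xrightarrow{\ \Gamma\ }\mathbb R^{E}\oplus\mathbb R^{E_\partial}\xrightarrow{\ \mathsf H\ }\mathbb R^{E}\xrightarrow{\ \Gamma^t\ }\Xi \tag{8}
$$

in degrees 0 to 3. Dropping $\Xi_\partial$ and $\mathbb R^{E_\partial}$ gives a subcomplex $\mathcal R^\circ$. On a nondegenerate background, $\operatorname{tor}\mathcal R^\circ=\det\Gamma^t\Gamma/|\det'\mathsf H|$.

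### 2.4 Symmetry and Killing fields

We now compare $\mathcal R$ with a complex built from Killing fields. Develop a neighbourhood of the interior of an ordinary simplex $\nu$ into the model space of curvature $\Lambda$, and define four vector spaces:

- $\mathcal E_\nu$, the six-dimensional space of Killing fields;
- $K_\nu$, the Killing fields that fix $\nu$ pointwise;
- $P_\nu$, the displacements of the vertices of $\nu$;
- $L_\nu$, the variations of its edge lengths.

For $\nu\subset W$, keep only the parts invariant under rotation about the worldline. Then $\mathcal E_\nu$ is spanned by $\partial_t$ and $\partial_\varphi$, the space $K_\nu$ is spanned by $\partial_\varphi$, and $P_\nu$ consists of axial displacements.

A simplex is rigid and its lengths can be varied freely. Hence the sequence

$$
0\to K_\nu\to\mathcal E_\nu\to P_\nu\to L_\nu\to0 \tag{9}
$$

is exact for every bulk simplex. We write $Q_\nu=\mathcal E_\nu/K_\nu$.

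Unit translations and rotations at a point define the volume elements on $\mathcal E_\nu$ and $K_\nu$. The choice of point is immaterial because the isometry group is unimodular. Define $j_\nu$ by ${\rm vol}(P_\nu)=j_\nu\,{\rm vol}(Q_\nu)\,{\rm vol}(L_\nu)$. Appendix A shows that

$$
j_\sigma=\frac{\prod_{e\subset\sigma}s_e}{\mathcal V_\sigma},\qquad j_f=\prod_{e\subset f}s_e,\qquad j_e=s_e^2 \tag{10}
$$

for tetrahedra, triangles and ordinary edges. For vertices and worldline edges, $j_\nu=1$.

A bulk edge lies in equally many tetrahedra and bulk triangles. A boundary edge lies in one more tetrahedron than bulk triangles. Therefore, with all products over bulk simplices,

$$
\prod_\sigma j_\sigma\prod_fj_f^{-1}\prod_ej_e=\mathcal N. \tag{11}
$$

Each space in (9) restricts from a simplex to its bulk faces. For a face in $W$, restriction includes projection onto the rotation-invariant part. Going around a worldline acts by a rotation about it, so the restrictions are consistent.

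For $X=K,\mathcal E,Q,P,L$ we thus obtain a cochain complex $C(X)$ on the dual cells, with $C^i(X)$ the sum of $X_\nu$ over bulk simplices of codimension $i$. Three of these complexes are elementary.

*The complex $C(L)$* is a direct sum over edges. The cells dual to the bulk simplices containing a given edge form a disc or an interval. Hence $H^0=\mathbb R^E\oplus\mathbb R^{E_\partial}$, there is no other cohomology, and the torsion is 1.

*The complex $C(P)$* is a direct sum over vertices. An ordinary vertex, a boundary vertex, and the axial direction at a worldline vertex each give constant coefficients on a contractible complex. The transverse directions at a worldline vertex live on its link with the two poles removed. This is an annulus whose monodromy $m$ is a rotation by $2\pi\mu$. It is acyclic, with torsion $|\det(1-m)|=4\sin^2\pi\mu$. A closed worldline has as many vertices as edges. Hence $H^0=\Xi\oplus\Xi_\partial$, there is no other cohomology, and the torsion is $\mathcal W$.

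*The complex $C(K)$* is $\mathbb R^E\to\Xi$ in degrees 2 and 3, once rotations are identified with vectors. Its differential adds up the rotations about the edges at a vertex, keeping only the axial component on $W$. Up to sign it is $\Gamma^t$.

The remaining complex $C(\mathcal E)$ is topological. Its part supported on $W$ consists of circles with constant coefficients. The quotient by this part is the cochain complex of $\mathcal M\setminus W$, twisted by the adjoint holonomy. By (7),

$$
{\rm Tor}(\mathcal M,W):=\operatorname{tor}C(\mathcal E)
$$

is independent of the triangulation. It is the adjoint Reidemeister torsion of $\mathcal M\setminus W$, normalized using the meridians.

The group $H^0$ of $C(\mathcal E)$ consists of the global Killing fields. The group $H^1$ consists of the first-order deformations of the holonomy for which each meridian remains a rotation by $2\pi\mu$.

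### 2.5 From lengths to holonomies

Let $\mathcal R_{\le1}$ be the two-term complex formed by the first arrow of (8). The long exact sequence of $0\to C(Q)\to C(P)\to C(L)\to0$ is

$$
0\to H^0(Q)\to\Xi\oplus\Xi_\partial\xrightarrow{\ \Gamma\ }\mathbb R^E\oplus\mathbb R^{E_\partial}\to H^1(Q)\to0 ,
$$

and the higher cohomology of $C(Q)$ vanishes. This identifies the cohomology of $C(Q)$ with that of $\mathcal R_{\le1}$. With volume elements identified accordingly, the sequence has torsion $1/\operatorname{tor}\mathcal R_{\le1}$.

We apply (7), correcting the volume elements by (11). This gives

$$
\mathcal W=\mathcal N^{-1}\,\frac{\operatorname{tor}C(Q)}{\operatorname{tor}\mathcal R_{\le1}} . \tag{12}
$$

Next we construct a chain map $\Phi:\mathcal R\to C(\mathcal E)$. In each tetrahedron choose a linear right inverse $\Pi$ of $P_\sigma\to L_\sigma$, and set

$$
\Phi^0\xi=\Pi\Gamma\xi-\xi,\qquad\Phi^1\delta l=d\,\Pi\,\delta l .
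$$

Both expressions preserve lengths. They therefore define Killing fields on tetrahedra and on triangles respectively, where $Q=\mathcal E$. Geometrically, $\Phi^1\delta l$ is the variation of the gluing maps.

Since $d\xi=0$, we have $d\Phi^0=\Phi^1\Gamma$. The cochain $d\Phi^1\delta l$ maps to $d^2\Pi\,\delta l=0$ in $C^2(P)$, so it lies in $C^2(K)$. Appendix A shows that it equals $\mathsf H\,\delta l$, up to an overall orientation sign. Thus $\Phi$ extends to a chain map that is the identity on $C(K)$, up to signs.

This map sends the exact sequence $0\to C(K)\to\mathcal R\to\mathcal R_{\le1}\to0$ to the exact sequence $0\to C(K)\to C(\mathcal E)\to C(Q)\to0$. On the quotients it induces, up to sign, the identification of cohomology used in (12).

By the five lemma, $\Phi$ is an isomorphism on cohomology. The two long exact sequences are then isomorphic. Applying (7) to both and using (12), we find

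$$
{\rm Tor}(\mathcal M,W)=\mathcal N\,\mathcal W\,\operatorname{tor}\mathcal R. \tag{13}
$$

### 2.6 One-loop determinant

It remains to fix the boundary lengths. The quotient $\mathcal R_\partial=\mathcal R/\mathcal R^\circ$ is $\Xi_\partial\to\mathbb R^{E_\partial}$. After choosing cocycles that represent $H^1$, define

$$
J:(\Xi_\partial/H^0)\oplus H^1\to\mathbb R^{E_\partial}.
$$

This is the derivative of the boundary lengths with respect to the boundary vertex positions and the holonomy.

A length-preserving displacement that vanishes on one triangle vanishes on the adjacent tetrahedra, and hence everywhere. Thus $H^0(\mathcal R^\circ)=0$. The long exact sequence therefore begins

$$
0\to H^0\to H^0(\mathcal R_\partial)\to H^1(\mathcal R^\circ)\to H^1\to H^1(\mathcal R_\partial).
$$

It shows that $H^1(\mathcal R^\circ)=0$ exactly when $J$ is injective.

In that case $\mathcal R^\circ$ is acyclic, because it is its own transpose. Then $\mathcal R$ and $\mathcal R_\partial$ have the same cohomology, $J$ is invertible, and $\operatorname{tor}\mathcal R_\partial=|\det J|$ by definition. Equation (7) gives $\operatorname{tor}\mathcal R=|\det J|\operatorname{tor}\mathcal R^\circ$.

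Combining this with (6) and (13), we conclude that *a background is nondegenerate if and only if $J$ is invertible, and then*

$$
\boxed{Z=C_\partial\,e^{-S/\hbar}\sqrt{\frac{{\rm Tor}(\mathcal M,W)}{|\det J|}}\ .} \tag{14}
$$

We make three comments.

1. **Invariance.** The volume elements on $H^0$ and $H^1$ cancel in the ratio. No bulk length appears, so $Z$ is the same for all bulk triangulations of a given background, including those that subdivide the worldlines.
2. **Boundary geometry.** No symmetry was assumed, and no expansion in boundary fluctuations was made.
3. **Broken diffeomorphisms.** The transverse displacements that a particle removes from the gauge group produce the local factor $\mathcal W$. The worldline weight in (5) cancels it.

## 3 The twisted torus

### 3.1 Torsion with and without a particle

Consider (4) with the identification $(t,\varphi)\sim(t+\beta,\varphi+\alpha)$, where $\alpha=\mu\gamma$. The Killing fields split as $\mathfrak t\oplus\mathfrak t^\perp$. Here $\mathfrak t$ is spanned by $\partial_t$ and $\partial_\varphi$, and $\mathfrak t^\perp$ is the four-dimensional complement preserved by rotations about the axis.

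The summand $\mathfrak t$ gives constant coefficients on the solid torus. It has torsion 1 if we use $dt\,d\varphi$ on $H^0$ and $d\beta\,d\alpha$ on $H^1$.

With a particle on the axis, $\mathfrak t^\perp$ lives on the complement of the axis, which retracts to a two-torus. Let $m$ and $g$ be the meridian and thermal holonomies. The complex is $\mathfrak t^\perp\to\mathfrak t^\perp\oplus\mathfrak t^\perp\to\mathfrak t^\perp$, with maps $(m-1,\,g-1)$ and $(1-g,\,m-1)$. Since $m-1$ is invertible, it is acyclic, with torsion $|\det(m-1)|/|\det(m-1)|=1$.

Without a particle, $\mathfrak t^\perp$ lives on a circle and has torsion $|\det(g-1)|$. The eigenvalues of $g$ are $e^{\pm i\gamma\pm\sqrt{-\Lambda}\beta}$, which we assume differ from 1. Hence

$$
\sqrt{\rm Tor}=1\quad(0<\mu<1),\qquad\sqrt{\rm Tor}=|2\operatorname{cs}\beta-2\cos\gamma|\quad(\text{vacuum}). \tag{15}
$$

For $\Lambda=0$ the vacuum factor is $|1-e^{i\gamma}|^2$. The relative factor between the vacuum and massive characters is therefore a torsion, whatever the shape of the boundary.

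### 3.2 Triangulation

To allow any twist, we replace prisms by antiprisms. Take integers $N_A,N_T\ge3$ and a number $\vartheta\in[0,1)$, and put

$$
T=\frac\beta{N_T},\qquad\psi=\frac{2\pi\mu}{N_A},\qquad\psi_1=\vartheta\psi,\qquad\psi_2=(1-\vartheta)\psi .
$$

The $N=N_AN_T$ boundary vertices lie at $r=R$. They form a triangular lattice with edge vectors $e_j=(t_j,\varphi_j)$ given by

$$
e_1=(T,-\psi_1),\qquad e_2=(0,\psi),\qquad e_3=(-T,-\psi_2).
$$

The periods are $N_Ae_2$ and $N_Te_1+N_\gamma e_2$, so

$$
\gamma=\frac{2\pi}{N_A}(N_\gamma-\vartheta N_T). \tag{16}
$$

Every real $\gamma$ is reached by choosing $N_\gamma$ and changing $\vartheta$ by at most $1/N_T$.

Neighbouring vertices span totally geodesic triangles. For $\Lambda>0$ we require $R,T<\pi/(2\sqrt\Lambda)$.

To fill the interior, place an axis vertex midway between each pair of consecutive rings, and cone the triangles of that slab to it. Then join each ring edge to the axis edge that crosses its plane. These tetrahedra are nondegenerate and fill the solid torus. This is seen in the projective model, where geodesics are straight and a slab is a Euclidean antiprism around a conical axis.

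### 3.3 Boundary modes

The distance between two points of (4) with coordinate differences $t,\varphi$ satisfies

$$
\operatorname{cs}l=\operatorname{cs}r\operatorname{cs}r'\operatorname{cs}t+\Lambda\operatorname{sn}r\operatorname{sn}r'\cos\varphi .
$$

Put $n_j=\operatorname{cs}t_j-\cos\varphi_j$ and $s_j=\operatorname{sn}l_j$. Varying at $r=r'=R$ gives

$$
s_j\,\delta l_j=\operatorname{sn}R\operatorname{cs}R\;n_j(\delta r'+\delta r)+\operatorname{cs}^2R\operatorname{sn}t_j\,(\delta t'-\delta t)+\operatorname{sn}^2R\sin\varphi_j\,(\delta\varphi'-\delta\varphi), \tag{17}
$$

which also holds at $\Lambda=0$. The volume element of a vertex is $\operatorname{sn}R\operatorname{cs}R\,dr\,dt\,d\varphi$.

A Fourier mode is multiplied by $z_j$ under translation by $e_j$. The allowed values are

$$
z_2=\omega_k:=e^{2\pi ik/N_A},\qquad z_1^{N_T}\omega_k^{N_\gamma}=1,\qquad z_1z_2z_3=1 .
$$

Each nonconstant mode gives a $3\times3$ block of $J$. By (17), its determinant is

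$$
\frac{\operatorname{sn}^2R\operatorname{cs}^2R}{s_1s_2s_3}\sum_{\rm cyclic}m_1(1+z_1)(z_2-1)(z_3-1),\qquad m_1=n_1(\operatorname{sn}t_2\sin\varphi_3-\operatorname{sn}t_3\sin\varphi_2).
$$

With $x=1-\cos\psi$ and $\Sigma=\sin\psi_1+\sin\psi_2$, the coefficients are

$$
(m_1,m_2,m_3)=\operatorname{sn}T\,(n_1\sin\psi,\ x\Sigma,\ n_3\sin\psi).
$$

Let $\Delta(z)=2-z-z^{-1}$. Since $z_1z_2z_3=1$,

$$
(1+z_1)(z_2-1)(z_3-1)=\Delta(z_2)+\Delta(z_3)-\Delta(z_1).
$$

The block determinant is therefore $\Omega\,\mathcal P$, where

$$
\mathcal P=\sum_{j=1}^3w_j\Delta(z_j),\qquad\Omega=\frac{2x\Sigma\operatorname{sn}T\operatorname{sn}^2R\operatorname{cs}^2R}{s_1s_2s_3}, \tag{18}
$$

$$
w_1=\frac{\sin\psi_2}\Sigma,\qquad w_2=\frac{\operatorname{cs}T\sin\psi-\Sigma}{x\Sigma},\qquad w_3=\frac{\sin\psi_1}\Sigma. \tag{19}
$$

Thus $\mathcal P$ is the symbol of a nearest-neighbour scalar Laplacian on the boundary. Its weights do not depend on $R$, and $w_1+w_3=1$.

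For the constant mode, the shifts of $t$ and $\varphi$ are divided out and $\delta\beta,\delta\alpha$ take their place. We represent these by $\delta t_j=t_j\delta\beta/\beta$ and $\delta\varphi_j=t_j\delta\alpha/\beta$.

In unitary Fourier normalization, the three lengths and the radius each carry a factor $\sqrt N$, and the quotient by the two shifts gives a factor $N$. These cancel, and (17) yields

$$
\frac1{\operatorname{sn}R\operatorname{cs}R}\left|\frac{\partial(l_1,l_2,l_3)}{\partial(R,\beta,\alpha)}\right|=\frac\Omega{N_T^2}. \tag{20}
$$

The other modes with $k=0$ have $\mathcal P=\Delta(z_1)$, and the product of these values is $N_T^2$. The whole sector $k=0$ thus contributes $\Omega^{N_T}$.

### 3.4 One-loop determinant

For $k\ne0$, write $\Delta_k=\Delta(\omega_k)$ and

$$
U_k=1+\tfrac12w_2\Delta_k,\qquad B_k=w_1+w_3\omega_k^{-1},\qquad\rho=w_2+w_1w_3 .
$$

Then $\mathcal P=2U_k-z_1\bar B_k-z_1^{-1}B_k$, and

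$$
U_k^2-|B_k|^2=\Delta_k\left(\rho+\tfrac14w_2^2\Delta_k\right). \tag{21}
$$

Let $\lambda_k=\lambda_{-k}$ be a root of largest modulus of $\lambda^2-2U_k\lambda+|B_k|^2$. It is nonzero on a nondegenerate background, and

$$
\mathcal P=\lambda_k\,(1-z_1\bar B_k/\lambda_k)(1-z_1^{-1}B_k/\lambda_k).
$$

The product over the $N_T$ values of $z_1$ is $\lambda_k^{N_T}(1-q_k)(1-q_{-k})$, where

$$
q_k=\omega_k^{N_\gamma}\,(B_k/\lambda_k)^{N_T}. \tag{22}
$$

We insert this and (15) into (14). For $0<\mu<1$, any $\Lambda$ and any twist at which the background is nondegenerate,

$$
\boxed{Z=e^{-S/\hbar}\,\tilde D^{N_T}\prod_{k=1}^{N_A-1}\frac1{|1-q_k|},\qquad\tilde D=\big(2\pi\ell_P^{3/2}\,\Omega\big)^{-N_A/2}\prod_{k=1}^{N_A-1}|\lambda_k|^{-1/2}.} \tag{23}
$$

We comment on three features of this formula.

1. **The prefactor.** $\tilde D$ depends only on the geometry of one slab, and so does $S/N_T$. Regluing the same slabs with a different $N_\gamma$ changes only the last product in $Z$.

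2. **The vacuum.** One sets $\mu=1$ and multiplies by (15). In this case (19) gives $B_1=e^{-i\psi_1}\sin\psi/\Sigma$ and $U_1=|B_1|\operatorname{cs}T$. Hence $q_{\pm1}=e^{\pm i\gamma-\sqrt{-\Lambda}\beta}$, and the torsion cancels the factors $|1-q_{\pm1}|$ exactly on the finite lattice.

3. **Absence of poles.** For $\Lambda=0$, put $\psi_\pm=(\psi_1\pm\psi_2)/2$. Then
$$
w_2=\frac{\cos\psi_+-\cos\psi_-}{2\sin^2\psi_+\cos\psi_-},\qquad w_1w_3=\frac{\cos^2\psi_--\cos^2\psi_+}{4\sin^2\psi_+\cos^2\psi_-}.
$$
It follows that $-\tfrac12<w_2\le0$ and $\rho=-xw_2^2/2$. Thus $0<U_k\le1$ and
$$
U_k^2-|B_k|^2=\tfrac14w_2^2\,\Delta_k(\Delta_k-2x). \tag{24}
$$
For $\mu<1$ we have $\Delta_k>2x$, and for $\vartheta\ne0$ we have $w_2\ne0$. Therefore $|q_k|<1$, so *flat massive antiprisms are nondegenerate at every twist, rational or not*. Taking $\Lambda<0$ increases $w_2$ and leaves $B_k$ unchanged. In that case $|q_k|<1$ holds also for $\vartheta=0$ and for $\mu=1$.

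### 3.5 Comparison with the prism lattice

For $\Lambda=0$ and $\vartheta=0$ we have $\lambda_k=1$ and $q_k=e^{ik\gamma}$. Also $\Omega=A\sin\psi/\sqrt{A^2+T^2}$, where $A^2=2xR^2$. This is the setting of [13], and the bulk Hessian given there provides an independent check of (14).

That triangulation has $3N$ tetrahedra, each with $\mathcal V=R^2T\sin\psi$, and $2N+N_T$ bulk edges. In the variables $l_e\delta l_e/\sqrt{\mathcal V}$, the blocks with $k\neq0$ have determinant $2x\,\Delta(z_1)(\Delta_k-2x)$.

For $k=0$, the nonzero eigenvalues are $\pm2x\sqrt{N_A+\Delta(z_1)}$. The gauge vector of a unit axial displacement has squared norm $T^2(N_A+\Delta(z_1))/\mathcal V$.

Using $\prod_{k\ne0}(\Delta_k-2x)=4\sin^2(\pi\mu)/2x$ and the worldline weight $l_e=T$ of [13], we find

$$
\frac{D^2}{C_\partial^2}=\left(\frac{AT\sqrt{A^2+T^2}}{2x\mathcal V}\right)^{N}\left(\frac T{2\sin\pi\mu}\right)^{2N_T}\prod_{k=1}^{N_A-1}\frac1{|1-e^{ik\gamma}|^2}.
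$$

The first bracket is $\Omega^{-1}$, and the second is the conversion factor noted after (5). This agrees with (23), including the normalization.

## 4 Partition function in the continuum limit

### 4.1 Hamilton–Jacobi function and low modes

The background consists of $N$ congruent cells, so $8\pi GS=N\,I(\psi;l_1,l_2,l_3)$. Since (3) is stationary, its derivative with respect to $\mu$ at fixed boundary lengths is $-2\pi\beta$. Equivalently,

$$
\partial I/\partial\psi=-T. \tag{25}
$$

From now on we label modes by $-N_A/2<k\le N_A/2$. For $\Lambda\le0$, equation (22) gives

$$
|q_k|=\left(\frac{1-y_k}{1+y_k}\right)^{N_T/2}\le e^{-N_Ty_k},\qquad y_k=\frac{\sqrt{U_k^2-|B_k|^2}}{U_k}. \tag{26}
$$

For fixed $\mu$ and $T=O(N_A^{-1})$, expanding (19) gives, up to errors $O(N_A^{-2})$,

$$
w_3=\vartheta,\qquad w_2=-\Lambda T^2/\psi^2-\vartheta(1-\vartheta),\qquad\rho=-\Lambda T^2/\psi^2 . \tag{27}
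$$

At fixed $k$, therefore, $|B_k|=1+O(N_A^{-2})$ and $\arg B_k=-2\pi k\vartheta/N_A+O(N_A^{-3})$. By (16), the phase of $\omega_k^{N_\gamma}B_k^{N_T}$ is $k\gamma+O(N_T/N_A^3)$.

Suppose that $N_A\to\infty$ with $N_T/N_A$ bounded above and below. Equations (21) and (27) give $\lambda_k=1+|k|\sqrt{-\Lambda}\,T/\mu+O(N_A^{-2})$. Thus, for any $\Lambda$ and each fixed $k$,

$$
q_k\to\exp\big(ik\gamma-|k|\sqrt{-\Lambda}\,\beta/\mu\big). \tag{28}
$$

Convergence of the whole product also requires control of the high modes. We now establish this for $\Lambda\le0$.

### 4.2 Flat space

Fix $\mu\in(0,1)$, $R$, $\beta$ and any real $\gamma$. Let $N_A\to\infty$, with $\vartheta$ converging in $(0,1)$ and

$$
2\pi^2\vartheta(1-\vartheta)\,N_T/N_A^2\to\epsilon>0. \tag{29}
$$

This is the scaling of the classical Schwarz lantern. The parameter $\epsilon$ measures the residual corrugation of the boundary.

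At fixed $k$, equations (24) and (27) give $N_Ty_k\to\epsilon|k|\sqrt{k^2-\mu^2}$. The phase of $q_k$ tends to $k\gamma$.

For a uniform bound, note that $U_k\le1$ and $\Delta_k\ge16k^2/N_A^2$. Moreover, $\Delta_k-2x\ge(1-2x/\Delta_1)\Delta_k$, and $2x/\Delta_1\to\mu^2<1$. Hence (26) gives $|q_k|\le e^{-Ck^2}$, with $C>0$ independent of $k$ and of large $N_A$. Dominated convergence therefore applies to $\sum_k\log|1-q_k|$.

For the action we integrate (25). A boundary triangle has altitude $\sqrt{T^2+d^2}$ over its ring edge, where $d=2R\sin(\psi_1/2)\sin(\psi_2/2)$ is the horizontal offset of its apex. By (29), $N_Td\to\mu^2\epsilon R$.

Now replace $\psi$ by $y\psi$, with $0<y\le1$, keeping the triangles fixed. The offset is the height of a circular arc of angle $y\psi$ over a fixed point of a fixed chord. It therefore becomes $yd\,(1+O(\psi^2))$, while the altitude stays the same. As $y\to0$ the boundary becomes planar and $I\to0$. Consequently,

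$$
S\to-\frac{\mu\beta_\epsilon}{4G},\qquad\beta_\epsilon=\int_0^1\sqrt{\beta^2+\mu^4\epsilon^2R^2(1-y^2)}\;dy=\beta+O(\epsilon^2).
$$

Together with (23), this proves that for every real twist

$$
\boxed{\lim\frac Z{\tilde D^{N_T}}=\exp\left(\frac{\mu\beta_\epsilon}{4G\hbar}\right)\prod_{k=1}^\infty\frac1{\big|1-e^{ik\gamma-\epsilon k\sqrt{k^2-\mu^2}}\big|^2}\ .} \tag{30}
$$

### 4.3 Anti-de Sitter space at finite radius

Let $\Lambda=-1/\ell^2$ and fix $\mu$. Let $N_A\to\infty$ with $N_T/N_A$ bounded above and below, and suppose that $\gamma/2\pi+i\beta/(2\pi\mu\ell)$ tends to a point $\tau$ of the upper half-plane.

By (27), $\rho$ stays in a compact subset of $(0,\infty)$, and $N_T\sqrt\rho/N_A\to\operatorname{Im}\tau$. The numbers $U_k$ are bounded, and $U_k\ge\frac12$ because $w_2\ge-w_1w_3\ge-\frac14$.

Equations (21) and (26) then give $|q_k|\le e^{-C|k|}$ uniformly. With (28), dominated convergence yields

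$$
\prod_{k\neq0}|1-q_k|\to\prod_{k\ge1}|1-q^k|^2,\qquad q=e^{2\pi i\tau}.
$$

We treat the prefactor by the method familiar from lattice Laplacians [24]. We have $\log\lambda_k=f(2\pi k/N_A)$ for $0<k<N_A$, where

$$
f(p)=\log\Big[1+2w_2\sin^2\tfrac p2+2\sin\tfrac p2\sqrt{\rho+w_2^2\sin^2\tfrac p2}\,\Big].
$$

On $[0,2\pi]$ this function is smooth, with each derivative bounded uniformly in the limit. It vanishes at both ends, and $f'(0)=-f'(2\pi)=\sqrt\rho$. The Euler–Maclaurin formula gives

$$
N_T\sum_{k\ne0}\log\lambda_k=NF-\frac{\pi N_T\sqrt\rho}{3N_A}+O(N_A^{-2}),\qquad F=\int_0^{2\pi}f\,\frac{dp}{2\pi}. \tag{31}
$$

By the factorization of $\mathcal P$ in Section 3.4, $F=F(w_1,w_2,w_3)$ is also the average of $\log\mathcal P$ over $|z_1|=|z_2|=1$.

The second term in (31) tends to $\log|q|^{1/6}$. This completes the Dedekind function $\eta(\tau)=q^{1/24}\prod_{k\ge1}(1-q^k)$. For $0<\mu<1$ we obtain

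$$
\boxed{D=\big(2\pi\ell_P^{3/2}\,\Omega\,e^{F}\big)^{-N/2}\;\frac{1+o(1)}{|\eta(\tau)|^2}\ .} \tag{32}
$$

The error is uniform in $R$, since the weights do not involve $R$. In the vacuum, (15) multiplies this by $|1-q|^2/|q|$.

### 4.4 Equilateral boundaries and the central charge

The bracket in (32) is local, but it depends on how the boundary is embedded. Its corrections of order $1/N$ could change the power of $|q|$, and with it the central charge. We remove this ambiguity by prescribing the boundary intrinsically.

Let every boundary edge have the same fixed length $a$, and let $N\to\infty$ with

$$
\frac{N_\gamma+N_Te^{2\pi i/3}}{N_A}\to\tau,\qquad\operatorname{Im}\tau>0.
$$

The left side is the modulus of the equilateral torus.

Set $\ell=1$, $b=\cosh a-1$ and $u=1-\cos(\psi/2)$. Then $x=4u-2u^2$ and $u=O(1/N)$. By the distance formula, the conditions $l_j=a$ are solved by

$$
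\vartheta=\tfrac12,\qquad\sinh^2R=\frac bx,\qquad\cosh T-1=\frac{b(x-u)}{b+x}. \tag{33}
$$

Thus $R\to\infty$ and $T=\frac{\sqrt3}2\psi+O(\psi^3)$. It follows that $\gamma/2\pi+i\beta/(2\pi\mu)\to\tau$, so (32) applies.

Expanding (33), we have

$$
\sinh T=\sqrt{6u}\,\Big(1+\frac{5u}{12}-\frac{2u}b+O(u^2)\Big),\qquad\sin\frac\psi2=\sqrt{2u}\,\Big(1-\frac u4+O(u^2)\Big).
$$

Put $v=2u(1+3/b)$. Equations (18) and (19) give $w_1=w_3=\frac12$ and

$$
\Omega=\frac{2\sqrt3\,b^2}{\sinh^3a}\Big(1+\frac v3+O(u^2)\Big),\qquad w_2=\frac{\cosh T\cos(\psi/2)-1}x=\frac12\big(1-v+O(u^2)\big). \tag{34}
$$

The function $F$ is smooth for positive weights, because the ratios $\Delta(z_j)/\mathcal P$ are bounded. It is symmetric in the three weights and satisfies $\sum_j\partial F/\partial\log w_j=1$. Each of these derivatives therefore equals $\frac13$ at equal weights, and

$$
F=F(\tfrac12,\tfrac12,\tfrac12)-\frac v3+O(u^2).
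$$

The terms of order $u$ cancel in $\Omega e^F$. Since $Nu^2\to0$, the bracket in (32) can be replaced by its value at $u=0$, which does not involve $\mu$ or $\tau$.

For the action, (25) gives $I=I_0(a)-\frac{\sqrt3}4\psi^2+O(\psi^4)$. Hence

$$
8\pi GS=NI_0(a)-2\pi^2\mu^2\operatorname{Im}\tau+o(1).
$$

Restoring $\ell$, the second term contributes $|q|^{-c_0\mu^2/12}$ to $e^{-S/\hbar}$.

Let $\zeta$ be the product of $e^{-I_0/\ell_P}$ and the limiting value of $(2\pi\ell_P^{3/2}\Omega e^F)^{-1/2}$. It depends only on $a$, $\ell$ and $\ell_P$. We have shown that

$$
\boxed{\lim_{N\to\infty}\frac Z{\zeta^N}=
\begin{cases}
|q|^{-(c_0\mu^2+1)/12}\displaystyle\prod_{k\ge1}\frac1{|1-q^k|^2},&0<\mu<1,\\[4mm]
|q|^{-(c_0+13)/12}\displaystyle\prod_{k\ge2}\frac1{|1-q^k|^2},&\text{vacuum}.
\end{cases}} \tag{35}
$$

## 5 Discrete vs. continuum

In (35), $N$ is proportional to the boundary area. The only subtraction is therefore a boundary cosmological constant, which is the same for all masses and moduli. The limit does not depend on $a$.

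Comparison with (1) shows that both lines of (35) are Virasoro characters with coefficient exactly one, and

$$
c=\frac{3\ell}{2G\hbar}+13,\qquad2h=1+\frac{M\ell}\hbar(1-2GM). \tag{36}
$$

The first relation agrees with [3, 5]. In Regge gravity, 1 of the 13 comes from the boundary Jacobian and 12 come from the torsion of the solid torus.

For $GM\to0$, the second relation agrees with the dimension $1+\sqrt{1+(M\ell/\hbar)^2}$ of a heavy scalar through order $\hbar^0$. The result holds at every cone angle below $2\pi$, and not only at the orbifold angles of [4].

At finite radius, (32) contains the BMS$_3$ product with $\gamma$ replaced by $\gamma+i\beta/(\mu\ell)$. A small negative $\Lambda$ thus produces the imaginary shift used as a regulator in [2].

Equation (30) provides a regulator within the strictly flat theory. As $\epsilon\to0$, each factor tends to the corresponding factor of the massive BMS$_3$ character. The exponential tends to $e^{\beta/4G\hbar}e^{-\beta M/\hbar}$, which gives $m=M/\hbar$ as in [13].

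Unlike (2), these limits depend on the twist. By the first comment after (23), this dependence can be measured with no subtraction, as the ratio of two partition functions built from the same slabs.

## 6 Conclusions and outlook

We reduced the one-loop Regge path integral with point particles to a bulk torsion and a boundary Jacobian. On the twisted torus, the Jacobian is the determinant of a local scalar Laplacian, and the torsion distinguishes a massive particle from the vacuum. This extends the result of [13] to all twists, boundary geometries and values of $\Lambda$. For $\Lambda\le0$, it also replaces agreement factor by factor with convergence of the normalized partition function.

All results concern the modulus of the one-loop contribution of a single saddle with spinless particles. For $\Lambda>0$, the finite formula (23) is exact at this order, but we have only the termwise limit (28). The removal of $\epsilon$ in (30) is likewise termwise, since the unregulated product in (1) does not converge.

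Two extensions seem natural. Spin requires a screw holonomy around the worldline, which the action (3) does not describe. Formula (14) already covers higher genus and several particles, and the large-lattice behaviour of $\det J$ in those cases remains to be determined.

## Appendix A: Local identities

**The Jacobians (10).** We place the vertices one at a time. Translations account for $d^3x_0$, so $j=1$ for a vertex. The same holds for a worldline edge, where $dt_0\,dt_1=dt_0\,dl$.

In polar coordinates about vertex 0, $d^3x_1=s_{01}^2\,dl_{01}\,d^2n$. Here $d^2n$ is the area element of the unit sphere, which is the volume element of rotations modulo those about the edge. Thus $j_e=s_{01}^2$.

Let $\theta$ and $\phi$ be the polar angles of vertex 2 about the edge $01$. The law of cosines gives $s_{12}\,dl_{12}=s_{01}s_{02}\sin\theta\,d\theta$ at fixed $l_{01}$ and $l_{02}$. Therefore

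$$
d^3x_2=\frac{s_{02}s_{12}}{s_{01}}\,dl_{02}\,dl_{12}\,d\phi,\qquad j_f=s_{01}s_{02}s_{12}.
$$

Finally, the gradients of $l_{03},l_{13},l_{23}$ with respect to $x_3$ are the unit tangents of these edges. Their determinant has modulus $\mathcal V_\sigma/(s_{03}s_{13}s_{23})$, which gives $j_\sigma$.

**The identity $d\Phi^1=\pm\mathsf H$.** Let $\sigma_1,\dots,\sigma_n$ be the tetrahedra around a bulk edge $e$, and let $f_i$ separate $\sigma_i$ from $\sigma_{i+1}$. Split the Killing fields as $\mathfrak t\oplus\mathfrak t^\perp$ with respect to the geodesic through $e$. Evaluation maps $\mathfrak t^\perp$ isomorphically onto the transverse displacements of the two endpoints of $e$.

Given a displacement $p$ of the vertices of $f_i$, subtract the element of $\mathfrak t^\perp$ that has the same transverse displacements at these endpoints. The geodesic through $e$ is then fixed. Let $\phi_i(p)$ be the remaining change in the azimuth of the third vertex about it. On a Killing field, $\phi_i$ is the coefficient of the rotation about $e$.

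Let $p_i=(\Pi\,\delta l)_{\sigma_i}$. The dihedral angle of $\sigma_i$ at $e$ changes by $\phi_i(p_i)-\phi_{i-1}(p_i)$. Summing around the edge gives

$$
\delta\Theta_e=\sum_i\phi_i(p_i-p_{i+1}).
$$

Up to orientation, $p_i-p_{i+1}$ is the Killing field $(\Phi^1\delta l)_{f_i}$. The sum is therefore the rotation component of $(d\Phi^1\delta l)_e$. The projection used on worldline edges preserves this component, so the argument covers them too.

## References

[1] B. Oblak, "Characters of the BMS group in three dimensions," Commun. Math. Phys. 340 (2015) 413.

[2] G. Barnich, H. A. González, A. Maloney and B. Oblak, "One-loop partition function of three-dimensional flat gravity," JHEP 04 (2015) 178.

[3] S. Giombi, A. Maloney and X. Yin, "One-loop partition functions of 3D gravity," JHEP 08 (2008) 007.

[4] N. Benjamin, S. Collier and A. Maloney, "Pure gravity and conical defects," JHEP 09 (2020) 034.

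[5] J. Cotler and K. Jensen, "A theory of reparameterizations for AdS$_3$ gravity," JHEP 02 (2019) 079.

[6] J. Cotler, K. Jensen, S. Prohazka, M. Riegler and J. Salzer, "Soft gravitons in three dimensions," arXiv:2411.13633.

[7] J. Simón and B. Yu, "BMS$_3$ fermionic localization," arXiv:2412.05038.

[8] P. Mao and X.-C. Mao, "BMS$_3$ modules from path integrals on the coadjoint orbits," arXiv:2609.21691.

[9] V. Bonzom and B. Dittrich, "3D holography: from discretum to continuum," JHEP 03 (2016) 208.

[10] S. K. Asante, B. Dittrich and F. Hopfmueller, "Holographic formulation of 3D metric gravity with finite boundaries," Universe 5 (2019) 181.

[11] B. Dittrich, C. Goeller, E. R. Livine and A. Riello, "Quasi-local holographic dualities in non-perturbative 3d quantum gravity," Class. Quant. Grav. 35 (2018) 13LT01; and parts I and II, arXiv:1710.04202, arXiv:1710.04237.

[12] C. Goeller, E. R. Livine and A. Riello, "Non-perturbative 3D quantum gravity: quantum boundary states and exact partition function," Gen. Rel. Grav. 52 (2020) 24.

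[13] T. M. Amith and A. Castro, "The massive BMS character in 3D quantum gravity," arXiv:2502.14578.

[14] T. Hartman, "Triangulating quantum gravity in AdS$_3$," arXiv:2507.12696.

[15] I. G. Korepanov, "Invariants of PL manifolds from metrized simplicial complexes," arXiv:math/0009225; "Euclidean tetrahedra and knot invariants," arXiv:math/0405547; "Geometric torsions and invariants of manifolds with triangulated boundary," arXiv:0803.0123.

[16] Y. U. Taylor and C. T. Woodward, "Spherical tetrahedra and invariants of 3-manifolds," arXiv:math/0406228.

[17] S. H. Christiansen, K. Hu and T. Lin, "Extended Regge complex for linearized Riemann–Cartan geometry and cohomology," arXiv:2312.11709.

[18] J. W. Barrett and I. Naish-Guzman, "The Ponzano–Regge model," Class. Quant. Grav. 26 (2009) 155014.

[19] K. H. Wong and T. Yang, "Adjoint twisted Reidemeister torsion and Gram matrices," arXiv:2103.04254.

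[20] S. Ming and B. Wu, "Adjoint Reidemeister torsion from hyperbolic gluing equations," arXiv:2609.29299.

[21] B. Bahr and B. Dittrich, "Regge calculus from a new angle," New J. Phys. 12 (2010) 033010.

[22] B. Dittrich and S. Steinhaus, "Path integral measure and triangulation independence in discrete gravity," Phys. Rev. D 85 (2012) 044032.

[23] J. Milnor, "Whitehead torsion," Bull. Amer. Math. Soc. 72 (1966) 358.

[24] B. Duplantier and F. David, "Exact partition functions and correlation functions of multiple Hamiltonian walks on the Manhattan lattice," J. Stat. Phys. 51 (1988) 327.
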